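\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\II}{\mathrm{I\!I}}

\begin{document}

\begin{abstract}
Bray and Jauregui found a formula for the variation of the spacetime Hawking mass under a uniformly area expanding flow, from which its monotonicity on time flat surfaces follows. We give a short proof in which the mean curvature is never differentiated along the flow. Completing a square replaces the mean curvature vector by a vector field that is parallel along the flow lines, and the product rule and the Gauss equation then give the formula. The proof uses no auxiliary hypersurface, constraint equation, or null frame.
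\end{abstract}

\title[A short proof of the variation of the Hawking mass]{A short proof of the variation formula for the spacetime Hawking mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

One way to bound the total mass of a spacetime from below is to assign a quasi-local mass to a closed spacelike surface $\Sigma$, and then to move the surface outward so that this mass does not decrease. The model for this strategy is the Hawking mass \cite{hawking}
\begin{equation}
\label{eqn_hawking}
m_H(\Sigma)=\sqrt{\frac{|\Sigma|}{(16\pi)^3}}\left(16\pi-\int_\Sigma\langle\vec H,\vec H\rangle\,dA\right),
\end{equation}
where $|\Sigma|$ is the area and $\vec H$ is the mean curvature vector. In a totally geodesic slice of nonnegative scalar curvature, $m_H$ is monotone along inverse mean curvature flow of connected surfaces. This discovery of Geroch \cite{geroch} and Jang--Wald \cite{jang_wald} underlies Huisken and Ilmanen's proof of the Riemannian Penrose inequality for a connected horizon \cite{HI}.

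A surface that is not confined to a slice has two normal directions in which to move. A flow with normal velocity $\vec\xi$ is called \emph{uniformly area expanding} if $-\langle\vec\xi,\vec H\rangle=1$. For spacelike $\vec H$, this says that
\begin{equation}
\label{eqn_xi}
\vec\xi=-\frac{\vec H+\beta\vec H^\perp}{\langle\vec H,\vec H\rangle}
\end{equation}
for some function $\beta$, where $\perp$ is the Lorentzian quarter turn of the normal plane. The velocity is spacelike exactly when $|\beta|<1$. Monotonicity for special flows of this kind was studied by Hayward \cite{hayward}, Frauendiener \cite{frauendiener}, Malec, Mars, and Simon \cite{MMS}, and Bray, Hayward, Mars, and Simon \cite{BHMS}. Bray and Jauregui then expressed the variation of $m_H$, for a general function $\beta$, in the frame determined by $\vec H$. Our purpose is to give a simpler proof of their result. Its notation is defined in section \ref{sec_setup}.

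\begin{theorem}[{\cite[Theorem 1.1]{BJ}}]
\label{thm_main}
Let $\Sigma_\lambda$ be a smooth family of closed spacelike surfaces in a spacetime $N$. Suppose that $\Sigma=\Sigma_0$ has spacelike mean curvature vector, and that the velocity at $\lambda=0$ is given by \eqref{eqn_xi}. Then
\begin{align*}
\left.\frac{d\,m_H(\Sigma_\lambda)}{d\lambda}\right|_{\lambda=0}
&=\sqrt{\frac{|\Sigma|}{(16\pi)^3}}\,\Bigg\{4\pi(2-\chi(\Sigma))+2\int_\Sigma G(-\vec H^\perp,\vec\xi^\perp)\,dA\\
&\quad+\int_\Sigma\Big(|\mathring\II_{\nu_H}|^2+2\beta\langle\mathring\II_{\nu_H},\mathring\II_{\nu_H^\perp}\rangle+|\mathring\II_{\nu_H^\perp}|^2\Big)dA\\
&\quad+2\int_\Sigma\Bigg(\bigg|\frac{\nabla^\Sigma|\vec H|}{|\vec H|}\bigg|^2+2\beta\,\alpha_H\bigg(\frac{\nabla^\Sigma|\vec H|}{|\vec H|}\bigg)+|\alpha_H|^2\Bigg)dA\\
&\quad+2\int_\Sigma\beta\Div_\Sigma(\alpha_H)\,dA\Bigg\}.
\end{align*}
\end{theorem}

\begin{remark}
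In \cite{BJ} the velocity is also required to be outward-spacelike. As in the sequel \cite{BJM}, we need no restriction on $\beta$.
\end{remark}

The last integral motivates the following notion from \cite{BJ}.

\begin{definition}
A spacelike surface with spacelike mean curvature vector is \emph{time flat} if $\Div_\Sigma(\alpha_H)=0$.
\end{definition}

\begin{corollary}[\cite{BJ}]
\label{cor_tf}
In Theorem \ref{thm_main}, assume further that $\Sigma$ is connected and time flat, that $\vec\xi$ is spacelike, and that $N$ satisfies the dominant energy condition. Then $\frac{d}{d\lambda}m_H(\Sigma_\lambda)\ge0$ at $\lambda=0$.
\end{corollary}

Besides the original proof of Theorem \ref{thm_main}, two others were given by Bray, Jauregui, and Mars \cite{BJM}. Related computations appear in work of Roesch \cite{roesch} and, recently, of Pe\~nuela Diaz \cite{PD}. The derivations known to us all pass through an evolution equation for a mean curvature, whether scalar, null, or vector-valued.

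We show that no such equation is needed. The integral in \eqref{eqn_hawking} is the critical value of the quadratic functional
$$V\longmapsto\int_\Sigma\big(2\Div V-\langle V,V\rangle\big)\,dA$$
on spacetime vector fields along $\Sigma$, and the critical point is $V=-\vec H$. To first order in $\lambda$, it therefore does not matter how $V$ is carried along the flow. We carry it by parallel transport, so that its derivative along the flow is zero.

The use of the weak form of $\vec H$ to vary $\int\langle\vec H,\vec H\rangle\,dA$ is not our idea. It comes from the numerical analysis of Willmore flow in Euclidean space; see Rusu \cite{rusu}, Dziuk \cite{dziuk}, and the Lagrangian formulations of Barrett, Garcke, and N\"urnberg \cite{BGN}. Our contribution is to combine it with parallel transport in a curved spacetime, where it leads directly to Theorem \ref{thm_main}.

\vspace{2mm}
\paragraph{\emph{Outline}}
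Section \ref{sec_setup} fixes notation and states the textbook facts that we use. The whole proof of Theorem \ref{thm_main} is in section \ref{sec_variation}. Section \ref{sec_time_flat} deduces Corollary \ref{cor_tf}, and section \ref{sec_discussion} compares the argument with earlier ones.

\section{Setup}
\label{sec_setup}

All objects are smooth. A spacetime is a time-oriented 4-manifold $(N,\langle\cdot,\cdot\rangle)$ of signature $(-,+,+,+)$, with Levi-Civita connection $\nabla$. We set $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=\langle R(X,Y)Z,W\rangle$. The Einstein tensor is $G=\Ric-\frac12S\langle\cdot,\cdot\rangle$, where $S$ is the scalar curvature.

\vspace{2mm}
\paragraph{\emph{The mean curvature frame}}
The second fundamental form $\vec\II(X,Y)$ of $\Sigma$ is the normal part of $\nabla_XY$, and $\vec H=\tr\vec\II$. For a normal field $n$ we write
$$\II_n(X,Y)=-\langle\vec\II(X,Y),n\rangle=\langle\nabla_Xn,Y\rangle,$$
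and $\mathring\II_n$ is the trace-free part of $\II_n$. We denote by $\nabla^\Sigma$, $\Div_\Sigma$, $K$, and $\chi(\Sigma)$ the gradient, divergence, Gauss curvature, and Euler characteristic of $\Sigma$.

Assume $\langle\vec H,\vec H\rangle>0$. Let $\nu_H=-\vec H/|\vec H|$, and let $\nu_H^\perp$ be the future-pointing unit normal orthogonal to $\nu_H$. The linear map $\perp$ exchanges these two vectors. (If $\vec\xi$ is outward-spacelike, then so is $\nu_H$, since $\langle\vec\xi,\nu_H\rangle>0$. Thus our $\perp$ agrees with that of \cite{BJ}.) The connection 1-form is $\alpha_H(X)=\langle\nabla_X\nu_H,\nu_H^\perp\rangle$. We abbreviate
\begin{gather*}
\nu=\nu_H,\qquad \tau=\nu_H^\perp,\qquad A=\II_\nu,\qquad B=\II_\tau,\\
\alpha=\alpha_H,\qquad h=|\vec H|,\qquad w=dh/h.
\end{gather*}
Then $\tr A=h$, $\tr B=0$, and $\vec\xi=h^{-1}(\nu+\beta\tau)$. Viewing $A$ and $B$ also as endomorphisms of $T\Sigma$, the definitions say that along $\Sigma$
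\begin{equation}
\label{eqn_frame}
\nabla\nu=A-\alpha\otimes\tau,\qquad \nabla\tau=B-\alpha\otimes\nu.
\end{equation}
Since $\vec\II=-A\nu+B\tau$, the Gauss equation in an orthonormal basis $e_1,e_2$ of $T\Sigma$ is
\begin{equation}
\label{eqn_gauss}
K=R(e_1,e_2,e_2,e_1)+\det A-\det B.
\end{equation}

\vspace{2mm}
\paragraph{\emph{The first variation of area}}
Write $\Sigma_\lambda=\Phi_\lambda(\Sigma)$, with induced metric $g$, area element $dA_\lambda$, and mean curvature vector $\vec H_\lambda$. Reparametrizing does not change $m_H(\Sigma_\lambda)$, so we take $\partial_\lambda\Phi$ to equal the normal velocity $\vec\xi$ at $\lambda=0$. At that time,
\begin{equation}
\label{eqn_metric}
\partial_\lambda g=2\II_{\vec\xi}=2h^{-1}(A+\beta B),\qquad\text{and so}\qquad \partial_\lambda\,dA_\lambda=dA.
\end{equation}
For any vector field $V$ along $\Phi_\lambda$, not necessarily normal, let
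$$\Div_\lambda V=g^{ij}\langle\nabla_iV,\partial_j\Phi\rangle$$
in local coordinates on $\Sigma$. The normal part of $V$ contributes $-\langle\vec H_\lambda,V\rangle$ to this expression, and the tangential part contributes an intrinsic divergence. Hence
\begin{equation}
\label{eqn_first_var}
\int_\Sigma\Div_\lambda V\,dA_\lambda=-\int_\Sigma\langle\vec H_\lambda,V\rangle\,dA_\lambda.
\end{equation}

\section{Variation of the Hawking mass}
\label{sec_variation}

Let $V$ be the parallel transport of $-\vec H$ along the curves $\lambda\mapsto\Phi_\lambda(x)$, so that
$$V|_{\lambda=0}=h\nu,\qquad \nabla_\lambda V=0.$$
For $\lambda\neq0$, the field $V$ need not be normal to $\Sigma_\lambda$. All derivatives in $\lambda$ below are evaluated at $\lambda=0$.

\begin{lemma}
\label{lemma_square}
Under the hypotheses of Theorem \ref{thm_main},
\begin{equation}
\label{eqn_reduction}
\frac{d\,m_H(\Sigma_\lambda)}{d\lambda}=\sqrt{\frac{|\Sigma|}{(16\pi)^3}}\left\{8\pi-\int_\Sigma\Big(2\,\partial_\lambda\Div_\lambda V+\tfrac32h^2\Big)dA\right\}.
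\end{equation}
\end{lemma}

\begin{proof}
The field $\vec H_\lambda+V$ vanishes at $\lambda=0$, so $\langle\vec H_\lambda+V,\vec H_\lambda+V\rangle=O(\lambda^2)$. Also $\langle V,V\rangle=h^2$ does not depend on $\lambda$. Expanding the square and using \eqref{eqn_first_var}, we find
\begin{equation}
\label{eqn_square}
\int_\Sigma\langle\vec H_\lambda,\vec H_\lambda\rangle\,dA_\lambda=\int_\Sigma\big(2\Div_\lambda V-h^2\big)\,dA_\lambda+O(\lambda^2).
\end{equation}
Since $\Div_0V=h^2$ and $\partial_\lambda dA_\lambda=dA$, the right side has derivative $\int_\Sigma(2\,\partial_\lambda\Div_\lambda V+h^2)\,dA$. The factor $\sqrt{|\Sigma_\lambda|}$ in \eqref{eqn_hawking} has logarithmic derivative $\frac12$, which adds $8\pi-\frac12\int_\Sigma h^2\,dA$ inside the braces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We evaluate the integrand of \eqref{eqn_reduction} at a point, in coordinates for which $e_i=\partial_i\Phi$ are orthonormal there when $\lambda=0$. Repeated indices are summed over $1,2$.

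\vspace{2mm}
\paragraph{\emph{The product rule}}
We have $\nabla_\lambda\partial_i\Phi=\nabla_i\vec\xi$. We also have $\nabla_\lambda\nabla_iV=R(\vec\xi,e_i)V$, because $\nabla_\lambda V=0$. Differentiating the three factors of $\Div_\lambda V$ and using \eqref{eqn_metric} therefore gives
$$\partial_\lambda\Div_\lambda V=-2\langle A,A+\beta B\rangle-R(\nu+\beta\tau,e_i,e_i,\nu)+\langle\nabla_iV,\nabla_i\vec\xi\,\rangle.$$
By \eqref{eqn_frame}, the derivatives along $\Sigma$ of $V=h\nu$ and $\vec\xi=h^{-1}(\nu+\beta\tau)$ are
\begin{align*}
h^{-1}\nabla V&=A+w\otimes\nu-\alpha\otimes\tau,\\
h\,\nabla\vec\xi&=A+\beta B-(w+\beta\alpha)\otimes\nu+(d\beta-\beta w-\alpha)\otimes\tau.
\end{align*}
Pairing them, with $\langle\tau,\tau\rangle=-1$, we obtain
\begin{equation}
\label{eqn_product}
\begin{split}
-\partial_\lambda\Div_\lambda V&=\langle A,A+\beta B\rangle+R(\nu+\beta\tau,e_i,e_i,\nu)\\
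&\quad+|w|^2+2\beta\langle\alpha,w\rangle+|\alpha|^2-\langle\alpha,d\beta\rangle.
\end{split}
\end{equation}

\vspace{2mm}
\paragraph{\emph{The curvature term}}
Let $\sigma=R(e_1,e_2,e_2,e_1)+R(\nu,e_i,e_i,\nu)$. Taking traces in the basis $\{\tau,\nu,e_1,e_2\}$ gives $S=2\sigma-2\Ric(\tau,\tau)$ and $\Ric(\tau,\nu)=R(\tau,e_i,e_i,\nu)$. That is, $G(\tau,\tau)=\sigma$ and $G(\tau,\nu)=R(\tau,e_i,e_i,\nu)$. With \eqref{eqn_gauss}, this yields
\begin{equation}
\label{eqn_curvature}
R(\nu+\beta\tau,e_i,e_i,\nu)=G(\tau,\tau+\beta\nu)-K+\det A-\det B.
\end{equation}
Here $G(\tau,\tau+\beta\nu)=G(-\vec H^\perp,\vec\xi^\perp)$.

\vspace{2mm}
\paragraph{\emph{Conclusion}}
Substitute \eqref{eqn_curvature} into \eqref{eqn_product}. Since $\tr A=h$ and $\tr B=0$, we have $2\det A=h^2-|A|^2$, $2\det B=-|B|^2$, $|A|^2=|\mathring A|^2+\frac12h^2$, and $B=\mathring B$. Thus
\begin{align*}
-2\,\partial_\lambda\Div_\lambda V-\tfrac32h^2&=-2K+2G(-\vec H^\perp,\vec\xi^\perp)+|\mathring A|^2+2\beta\langle\mathring A,\mathring B\rangle+|\mathring B|^2\\
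&\quad+2\big(|w|^2+2\beta\langle\alpha,w\rangle+|\alpha|^2\big)-2\langle\alpha,d\beta\rangle.
\end{align*}
Insert this in \eqref{eqn_reduction}. The Gauss--Bonnet theorem gives $\int_\Sigma2K\,dA=4\pi\chi(\Sigma)$, and the divergence theorem gives $-\int_\Sigma\langle\alpha,d\beta\rangle\,dA=\int_\Sigma\beta\Div_\Sigma(\alpha)\,dA$. The result is the stated formula.
\end{proof}

\section{Time flat surfaces}
\label{sec_time_flat}

The dominant energy condition states that $G(u,v)\ge0$ whenever $u$ and $v$ are future-timelike.

\begin{proof}[Proof of Corollary \ref{cor_tf}]
We check the five terms of Theorem \ref{thm_main} in order. The first is nonnegative because a closed connected surface has $\chi\le2$. The second is nonnegative because $|\beta|<1$ makes $\tau+\beta\nu$ future-timelike. The third and fourth have integrands of the form
$$|a|^2+2\beta\langle a,b\rangle+|b|^2=|a+\beta b|^2+(1-\beta^2)|b|^2\ge0.$$
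The fifth vanishes by time flatness.
\end{proof}

The simplest time flat surface also illustrates Lemma \ref{lemma_square}.

\begin{example}
Let $\Sigma_\lambda$ be the sphere of radius $r=e^{\lambda/2}$ about the origin of a spacelike hyperplane in Minkowski spacetime. Then $h=2$, $V=2\partial_r$, and $\Div_\lambda V=4/r$. The left side of \eqref{eqn_square} equals $16\pi$, while the integral on the right equals $16\pi-16\pi(r-1)^2$. They agree to first order, although $V$ differs from $-\vec H_\lambda=(2/r)\partial_r$ already at first order.
\end{example}

\section{Discussion: comparison with earlier proofs}
\label{sec_discussion}

The proof in \cite{BJ} first derives the formula of \cite{MMS} on the hypersurface swept out by the flow. This requires the evolution of the mean curvature and of the unit normal, a divergence identity for the momentum tensor, and both constraint equations. Each term is then boosted to the frame $\{\nu_H,\nu_H^\perp\}$, which creates terms in $|d\beta|^2/(1-\beta^2)$ that cancel at the end.

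The shorter proof in \cite[section 2]{BJM} avoids the boost by splitting $\vec\xi$ into its $\nu_H$ and $\nu_H^\perp$ parts. We owe to that paper the idea of working in this frame from the start. It then needs two auxiliary hypersurfaces and a separate computation on each. The spacelike one uses the second variation formula and two Gauss equations. The timelike one uses the Codazzi equation and a divergence identity, with attention to the zeros of $\beta$.

The closest earlier argument is that of Bray, Hayward, Mars, and Simon \cite[section 2]{BHMS}, from which Theorem \ref{thm_main} is deduced in \cite[section 3]{BJM}. It computes the Lie derivative of $\vec\II$, traces to get that of $\vec H$, and cancels a term that depends on how $\vec\xi$ is extended off $\Sigma$. It then uses a null basis to identify the Einstein tensor and to expand the normal Laplacian of $\vec\xi$. The treatment in \cite{PD} likewise rests on the normal Laplacian of $\vec H$ and on the variation formulas for the null expansions.

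Two of our steps are familiar. Identity \eqref{eqn_curvature} is equation (21) of \cite{BHMS} in the mean curvature frame, where it reduces to two traces and the Gauss equation. The product rule leading to \eqref{eqn_product} is the one used to prove the second variation formula for area, applied here to two different fields.

The saving comes from \eqref{eqn_square}. Once the square is completed, no second fundamental form, mean curvature, or normal frame has to be followed along the flow, and no Laplacian appears. The terms in $\nabla^\Sigma|\vec H|$ and $\alpha_H$ all arise from the single pairing $\langle\nabla_iV,\nabla_i\vec\xi\,\rangle$, and one computation covers spacelike, null, and timelike velocities alike.

\end{document}
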